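\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\wdd}{\{\partial\}}
\newcommand{\tb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The bimodule theorem for Witt differential operators]
{A Short Proof of the Bimodule Theorem for Witt Differential Operators}
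\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodd's theory of Witt differential operators rests on a bimodule which
links his ring $\hD^{(m)}_{W(A)}$ to Berthelot's ring $\hD^{(m)}_{\cA}$.
We give a short proof, for every prime $p$ and every level $m\geq0$, that
this bimodule exists, that it is faithfully flat over the second ring and a
direct summand of the first, and that it is independent of the lift of
Frobenius (modulo $p$, when $p=2$ and $m=0$). The basic properties of
accessible modules follow. The operators are obtained by applying the Witt
functor to Taylor's formula, and the idempotent which cuts out the bimodule
is the limit of the $p^{N}$-th powers of one explicit operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $A$ be a
$k$-algebra with local coordinates, that is, an \'etale
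$k[T_1,\dots,T_n]$-algebra. A theorem of Cartier says that an $A$-module
with a flat connection of $p$-curvature zero is the Frobenius pullback of
its horizontal sections. Katz's proof \cite[\S5]{Ka} comes down to a single
operator,
\begin{equation}\label{eq:katz}
\sum_{0\leq j_1,\dots,j_n<p}(-T)^{J}\,\partial^{J}/J!\,.
\end{equation}
This is the Taylor series of the substitution $T\mapsto0$, cut off where it
stops making sense, and it projects the module onto its horizontal
sections. If $\cA$ is a $p$-adically complete flat lift of $A$ to $W(k)$,
Berthelot's Frobenius descent \cite{Be2} extends Cartier's theorem to the
rings $\hD^{(m)}_{\cA}$ of arithmetic differential operators. Garnier
\cite{Ga} has described such descent by means of an explicit projector.

Berthelot's rings depend on the lift. In \cite{Do}, Dodd introduced rings
$\hD^{(m)}_{W(A)}$ of operators on the Witt vectors of $A$, which depend on
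$A$ alone; we recall them in Definition \ref{def:D}. To compare the two
kinds of rings, lift the $T_i$ to $\cA$. There is a unique $W(k)$-algebra
map $\Phi:\cA\to W(A)$ which lifts $\cA\to A$ and sends each $T_i$ to its
Teichm\"uller representative. It is the map attached to the Frobenius lift
$T_i\mapsto T_i^p$, and maps of this kind are called \emph{coordinatized}.
Put
\[
\Phi^*\hD^{(m)}_{\cA}=\varprojlim_r\,W_r(A)\otimes_{\cA}\hD^{(m)}_{\cA}.
\]
The theory of \cite{Do} is built on the following result, which is Theorem
1.5 there for $m=0$, and Proposition 3.2 and Theorem 3.9 for general $m$.

\begin{thm}[Dodd]\label{thm:main}
Let $m\geq0$.

1) The rule $\alpha\otimes Q\mapsto\alpha\cdot(\Phi\circ Q)$ embeds
$\Phi^*\hD^{(m)}_{\cA}$ in $\Hom_{W(k)}(\cA,W(A))$. The image is the
$(\hD^{(m)}_{W(A)},\hD^{(m)}_{\cA})$-subbimodule generated by $\Phi$, and
$\Phi$ already generates it as a left module.

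2) The right $\hD^{(m)}_{\cA}$-module $\Phi^*\hD^{(m)}_{\cA}$ is faithfully
flat.

3) There is an idempotent $\pi\in\hD^{(m)}_{W(A)}$ which projects $W(A)$
onto $\Phi(\cA)$, and $P\mapsto P\Phi$ is an isomorphism
$\hD^{(m)}_{W(A)}\pi\to\Phi^*\hD^{(m)}_{\cA}$. So the left module
$\Phi^*\hD^{(m)}_{\cA}$ is a direct summand of $\hD^{(m)}_{W(A)}$, and is
projective.
\end{thm}

Its companion \cite[Theorems 1.6 and 3.6]{Do} describes the dependence on
$\Phi$.

\begin{thm}[Dodd]\label{thm:indep}
Let $m\geq0$, and let $\Phi,\Psi:\cA\to W(A)$ be coordinatized.

1) The bimodules $\Psi^*\hD^{(m)}_{\cA}/p$ and $\Phi^*\hD^{(m)}_{\cA}/p$
are canonically isomorphic.

2) If $(p,m)\neq(2,0)$, so are $\Psi^*\hD^{(m)}_{\cA}$ and
$\Phi^*\hD^{(m)}_{\cA}$.

In both cases the isomorphisms satisfy the cocycle condition.
\end{thm}

Now let $X$ be a smooth $k$-scheme. By a \emph{chart} we mean an affine
open $\operatorname{Spec}A$ with a choice of $\cA$ and $\Phi$ as above. The
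two theorems have the following global consequence
\cite[Corollary 1.7]{Do}.

\begin{cor}[Dodd]\label{cor:global}
Let $m\geq0$.

1) The bimodules $\Phi^*\hD^{(m)}_{\cA}/p$ glue to a sheaf $\cB_X$ of
$(\hD^{(m)}_{W(X)}/p,\cD^{(m)}_X)$-bimodules. The functor
$\cB_X\otimes_{\cD_X^{(m)}}-$ is exact, and it is fully faithful both on
modules and on derived categories.

2) Call a cohomologically complete complex $\cN$ over $\hD^{(m)}_{W(X)}$
\emph{accessible} if $\cN\otimes^L_{W(k)}k$ is in the essential image of
that functor. This holds if and only if, on every chart, $\cN$ is the
completed derived tensor product of $\Phi^*\hD^{(m)}$ with a
cohomologically complete complex over Berthelot's sheaf. The inclusion
$D_{\mathrm{acc}}(\hD^{(m)}_{W(X)})\to D_{\mathrm{cc}}(\hD^{(m)}_{W(X)})$
of the accessible complexes has a right adjoint.

3) If $(p,m)\neq(2,0)$ and $\mathfrak X$ is a smooth formal lift of $X$,
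then $D_{\mathrm{cc}}(\hD^{(m)}_{\mathfrak X})$ is equivalent to
$D_{\mathrm{acc}}(\hD^{(m)}_{W(X)})$.
\end{cor}

The purpose of this paper is to give a short proof of these statements,
taking only definitions from \cite{Do}. The later parts of that paper, on
pullback, pushforward and de Rham--Witt connections, are not revisited.

The plan is the same as Dodd's: show that $\hD^{(m)}_{W(A)}$ acts
faithfully, that it preserves $\Phi^*\hD^{(m)}_{\cA}$, and that it contains
$\pi$. The steps are carried out differently. A Hasse--Schmidt derivation
is a ring map $A\to A[[t]]$, so we may apply the functor $W$ to it. The
resulting series has exponents in $\mathbb Z[1/p]$, and its coefficients
are the canonical lifts which are constructed in \cite{Do} by counting
orbits of symmetric groups. In coordinates we get operators $\wdd_\lambda$
of fractional order. They obey a binomial theorem, and binomial inversion
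then takes the place of commutator estimates in the proof of faithfulness.
This is done in Section \ref{sec:HS}.

The rest is in Section \ref{sec:acc}. The stability of
$\Phi^*\hD^{(m)}_{\cA}$ follows from Taylor's formula and the divided
powers on $V(W(A))$, so we need not study binomial coefficients as
polynomial functions. The same formula gives both parts of Theorem
\ref{thm:indep}, so the enveloping algebra which handles $p=2$ in
\cite[\S5.1]{Do} is not needed. Finally, the inductive construction of
$\pi$ in \cite[3.10--3.15]{Do} is replaced by a formula modelled on
\eqref{eq:katz}:
\[
\pi=\lim_{N\to\infty}
\Bigl(\sum_{\lambda\in[0,1)^n}[-T]^{\lambda}\wdd_\lambda\Bigr)^{p^N}.
\]

Several ingredients are borrowed. Writing Witt vectors of polynomial rings
with fractional exponents goes back to Deligne and Illusie \cite[I.2]{Il};
see also \cite[\S2]{LZ}. Binomial coefficients with entries in
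$\mathbb Z[1/p]$ occur in Fourier theory on $\mathbb Q_p$; compare
\cite{Ba}. Comparing two maps to a divided power thickening by Taylor's
formula is the basic mechanism of crystalline theory \cite{BO}. The
observation that the bimodules become equal after a further completion,
even for $p=2$, is Dodd's \cite[Theorem 3.6]{Do}.

\subsection{Notations and conventions}

We fix $m\geq0$ and drop it from the notation. The letters $J,K,L$ denote
ordinary multi-indices. Greek indices such as $\lambda,\mu$ are tuples of
nonnegative elements of $\mathbb Z[1/p]$, ordered componentwise. We write
$|\lambda|$ for the sum of the entries, and $u(\lambda)$ for the least
$u\geq0$ such that $p^u\lambda$ is integral.

Put $B=W(A^{\mathrm{perf}})$, $B_r=F^{-r}(W(A))\subset B$, and
$V^r=V^r(W(A))$. Since $V=pF^{-1}$ on $B$,
\begin{equation}\label{eq:V}
V^r=p^rB_r=W(A)\cap p^rB .
\end{equation}
Thus $V^r$ is a $B_r$-module. Limits in $B[1/p]$ are $p$-adic; this
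topology induces the $V$-adic one on $W(A)$, and each $V^r$ is closed. An
additive operator on $W(A)$ is \emph{filtered} if it preserves every $V^r$.
Additive maps are extended linearly to $W(A)[1/p]$, which contains every
$B_r$. Inside $B$ we write $T^\mu$ for $[T]^\mu\in B_{u(\mu)}$. In the Witt
ring of any $\mathbb F_p$-algebra one has $F(y)\equiv y^p$ modulo $p$ and
$V(x)V(y)=pV(xy)$. We shall often use that, for $j\geq1$,
\begin{equation}\label{eq:pd}
V(y)^j=p^{j-1}V(y^j),\qquad
\val(j!)=\sum_{i\geq1}\lfloor j/p^i\rfloor\leq\frac{j-1}{p-1}.
\end{equation}

Let $\partial^{[J]}=\partial^J/J!$, let $q_J=\lfloor J/p^m\rfloor$
componentwise, and put $\partial^{\langle J\rangle}=q_J!\,\partial^{[J]}$.
The ring $\hD_{\cA}$ consists of the sums
$\sum f_J\partial^{\langle J\rangle}$ with $f_J\to0$ in $\cA$. It is left
and right noetherian. Modulo $p$ it depends only on $A$, and is generated
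by $A$ and the $\partial_i^{[j]}$ with $j\leq p^m$ \cite[\S\S2--3]{Be1}.
Taylor's formula says that
\begin{equation}\label{eq:taylor}
h(f)=\sum_J(h(T)-g(T))^J\,g(\partial^{[J]}f)
\end{equation}
whenever $g,h$ are $W(k)$-algebra maps from $\cA$ to a ring in which $p$ is
nilpotent, and $g\equiv h$ modulo a nil ideal. It passes to inverse limits.

We use four more standard results.
\begin{itemize}
\item A $p$-torsion-free, $p$-adically complete ring with perfect reduction
$C$ is $W(C)$, and $[c]=\lim c_r^{p^r}$ for any lifts $c_r$ of $c^{1/p^r}$
\cite[II, \S\S4--6]{Se}.
\item (Kummer) The valuation of $\binom{a+b}{a}$ is the number of carries
in the base $p$ addition of $a$ and $b$.
\item Over a left noetherian ring, any product of flat right modules is
flat \cite[Theorem 2.1]{Ch}.
\item Let $\mathcal R$ be a $p$-torsion-free sheaf of rings. A complex
$\cN$ is \emph{cohomologically complete} if
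$R\mathcal Hom_{\mathcal R}(\mathcal R[1/p],\cN)=0$. The inclusion
$D_{\mathrm{cc}}(\mathcal R)\subset D(\mathcal R)$ of these complexes has a
left adjoint, completion, which does not change the derived reduction
modulo $p$. That reduction is conservative on $D_{\mathrm{cc}}(\mathcal R)$
\cite[\S1.5]{KS}. This is needed only for Corollary \ref{cor:global}.
\end{itemize}

\section{Higher Derivations and the Witt Functor}\label{sec:HS}

In this section we recall the definition of $\hD_{W(A)}$ and prove that
this ring acts faithfully on $W(A)$.

Let $t=(t_1,\dots,t_d)$. Denote by $B[[t^{1/p^\infty}]]$ the ring of series
$\sum b_\lambda t^\lambda$ over $B$ in which $b_\lambda\to0$ as $\lambda$
runs through any bounded set. It is the inverse limit of its quotients by
$p^r$ and the terms of degree $>N$, and we give it that topology. Series
without constant term are topologically nilpotent. The ring is
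$p$-torsion-free and $p$-adically complete, and its reduction $C$ is a
perfect ring containing $A[[t]]$. So it equals $W(C)$, and it contains
$W(A[[t]])$. Here $t^\lambda=[t]^\lambda$ and
$V(bt^\lambda)=V(b)t^{\lambda/p}$.

A \emph{Hasse--Schmidt derivation} in $d$ variables is a $k$-algebra map
$D:A\to A[[t]]$ whose constant term is the identity. It extends to
$A^{\mathrm{perf}}\to C$, and so gives a $W(k)$-algebra map
\[
W(D):B\to B[[t^{1/p^\infty}]],\qquad
x\mapsto\sum_\lambda\{D\}_\lambda(x)\,t^\lambda ,
\]
with $\{D\}_0=\mathrm{id}$. To compare the $\{D\}_\lambda$ with the
operators of \cite{Do} we use the ghost map. For any ring $R$ this is the
natural homomorphism
\[
w_r:W(R/p)\to R/p^{r+1},\qquad
(f_0,f_1,\dots)\mapsto\sum_{i\leq r}p^i\tilde f_i^{\,p^{r-i}},
\]
where $\tilde f_i$ lifts $f_i$. For $R=\cA$ its kernel is $V^{r+1}$,
because $A$ is reduced and $\cA$ is flat.

\begin{lem}\label{lem:HS}
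1) If $\sum x_\lambda t^\lambda\in W(A[[t]])$, then
$x_\lambda\in V^{u(\lambda)}$. Hence
$\{D\}_\lambda(V^s)\subset V^{\max(s,u(\lambda))}$.

2) If $\tilde D=\sum\tilde D_Jt^J$ is a Hasse--Schmidt derivation of
$\cA/p^{r+1}$ lifting $D$, then
$\tilde D_J\circ w_r=w_r\circ\{D\}_{J/p^r}$ on $W(A)$.
\end{lem}

\begin{proof}
For $x=\sum x_\lambda t^\lambda\in W(A[[t]])$ we prove that
$x_\lambda\in V^{u(\lambda)}$ and that
\begin{equation}\label{eq:ghost}
w_r(x)=\sum_Jw_r(x_{J/p^r})\,t^J .
\end{equation}
If $x=(f_0,f_1,\dots)$, then $x\equiv\sum_{i\leq r}p^ig_i^{p^{r-i}}$ modulo
$p^{r+1}$, where $g_i$ is a termwise lift of $f_i^{1/p^r}$. So $x_\lambda$
modulo $p^{r+1}$ depends on only finitely many terms of $f_0,\dots,f_r$,
and the same is true of each coefficient of $w_r(x)$. As $V^{u(\lambda)}$
is closed, we may assume $x\in W(A[t])$ and work modulo
$V^{r+1}(W(A[t]))$. By additivity we may then assume
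$x=V^i[at^K]=V^i[a]\,t^{K/p^i}$ with $i\leq r$. For this element both
assertions are clear.

The last statement of 1) follows from \eqref{eq:V}, as $\{D\}_\lambda$
preserves $p^sB$. For 2), apply \eqref{eq:ghost} to the identity
$\tilde D\circ w_r=w_r\circ W(D)$, which holds by naturality.
\end{proof}

In \cite[Theorem 2.5, Definition 2.8]{Do}, the canonical lift to
$W_{r+1}(A)$ of the $j$-th component of a one-variable $D$ is defined by
restricting $\tilde D_j$ along $w_r$. By the lemma, it is the reduction of
$\{D\}_{j/p^r}$. Derivations of finite length extend to infinite length by
smoothness. So Definitions 2.14 and 2.15 of \cite{Do} read as follows.

\begin{defn}\label{def:D}
Let $\cE$ be the set of uniform limits of finite sums of the filtered
operators
\[
a\{D\}_\nu\qquad
(D\text{ in one variable},\ \ 0<\nu\leq p^m,\ \ a\in B_{u(\nu)})
\]
on $W(A)$, and let $\cE^r\subset\cE$ consist of the operators with image in
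$V^r$. Let $\cD_{W(A)}$ be the ring of operators generated by $W(A)$ and
$\cE$, and let $I^{(r)}$ be its two-sided ideal generated by $V^r$ and
$\cE^r$. Then $\hD_{W(A)}=\varprojlim\cD_{W(A)}/I^{(r)}$. This ring acts on
$W(A)$ by filtered operators.
\end{defn}

\subsection{Local coordinates}

Apply the construction above to the Taylor map $A\to A[[\xi_1,\dots,\xi_n]]$,
$f\mapsto\sum\partial^{[J]}(f)\xi^J$. We obtain a homomorphism
\[
\tau=\sum_\lambda\wdd_\lambda\,\xi^\lambda,\qquad
\tau(T^\mu)=[T+\xi]^\mu .
\]
Write $\{\partial_i\}_\nu$ for $\wdd_\lambda$ when $\lambda_i=\nu$ and the
other entries vanish. For a bounded set $S\subset\mathbb R^n$, put
\[
\Diff^r(S)=\Bigl\{\sum_{\lambda\in S}a_\lambda\wdd_\lambda\ :\
p^{u(\lambda)}a_\lambda\in V^{\max(r,u(\lambda))}\Bigr\},
\qquad \Diff(S)=\Diff^0(S).
\]
By \eqref{eq:V}, such coefficients satisfy
\begin{equation}\label{eq:coef}
a_\lambda\in B_{u(\lambda)},\qquad
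a_\lambda V^{u(\lambda)}\subset V^{\max(r,u(\lambda))}.
\end{equation}
Only finitely many $\lambda\in S$ have a given $u(\lambda)$. So, by Lemma
\ref{lem:HS}, each of these sums converges uniformly to a filtered operator
with image in $V^r$. Finally, put
\[
\cK^r=\Diff^r([0,p^m)^n),\qquad
\Delta^L=\prod_i(\{\partial_i\}_{p^m})^{l_i}.
\]
The goal of this subsection is the following form of the basis theorem
\cite[Theorem 2.17]{Do}.

\begin{thm}\label{thm:basis}
We have $I^{(r)}=\bigoplus_L\cK^r\Delta^L$ for all $r\geq0$. The ring
$\cD_{W(A)}=I^{(0)}$ contains $\Diff([0,2p^m)^n)$, and $\hD_{W(A)}$ acts
faithfully on $W(A)$.
\end{thm}

We begin with some formulas. For tuples $x,y$ in a perfect ring there is a
binomial theorem
\begin{equation}\label{eq:binom}
[x+y]^\lambda=\sum_{\mu\leq\lambda}\tb{\lambda}{\mu}[x]^\mu[y]^{\lambda-\mu},
\qquad
\tb{\lambda}{\mu}=\lim_{r}\binom{p^r\lambda}{p^r\mu}\in\mathbb Z_p .
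\end{equation}
Indeed, for indeterminates $x,y$ one reads off the coefficients of
$[x+y]^\lambda=\lim([x]^{1/p^r}+[y]^{1/p^r})^{p^r\lambda}$. By Kummer's
theorem, the valuation of $\tb{\lambda}{\mu}$ is the number of carries in
the addition of $\mu$ and $\lambda-\mu$. In particular
\begin{equation}\label{eq:kummer}
\tb{\lambda}{\mu}\neq0,\qquad \val\tb{\lambda}{\mu}\geq u(\mu)-u(\lambda).
\end{equation}
Next, we have
\begin{equation}\label{eq:leibniz}
\wdd_\lambda(xy)=\sum_{\beta\leq\lambda}\wdd_{\lambda-\beta}(x)\wdd_\beta(y),
\qquad
\wdd_\beta\wdd_\mu=\tb{\beta+\mu}{\mu}\wdd_{\beta+\mu}.
\end{equation}
The first formula says that $\tau$ is multiplicative. The second follows
from $\partial^{[J]}\partial^{[K]}=\binom{J+K}{K}\partial^{[J+K]}$ and
Lemma \ref{lem:HS}, 2), on letting $r\to\infty$. Lastly, every
Hasse--Schmidt derivation $D$ satisfies
\begin{equation}\label{eq:subst}
W(D)(x)=\sum_\lambda\wdd_\lambda(x)\,[D(T)-T]^\lambda .
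\end{equation}
The sum converges because $[D(T)-T]^\lambda$ has no terms of degree
$<|\lambda|$. Both sides are homomorphisms between Witt rings of perfect
rings, so it suffices to compare them modulo $p$ and on $A$, where the
assertion is \eqref{eq:taylor}. Note also that $D(T)-T$ may be any tuple of
series without constant term.

Our main tool is binomial inversion.

\begin{lem}\label{lem:inv}
Let $P=\sum a_\lambda\wdd_\lambda:W(A)\to B[1/p]$, where
$a_\lambda\in B[1/p]$ and $p^{u(\lambda)}a_\lambda\to0$. Then
\[
a_\lambda=\sum_{\mu\leq\lambda}\tb{\lambda}{\mu}[-T]^{\lambda-\mu}P(T^\mu).
\]
If $P$ is a filtered operator with image in $V^r$, then
$p^{u(\lambda)}a_\lambda\in V^{\max(r,u(\lambda))}$.
\end{lem}

\begin{proof}
Fix $\lambda$. For $\mu\leq\lambda$ put $s=\max(u(\lambda),u(\mu))$ and
$x_\mu=p^{u(\lambda)}\tb{\lambda}{\mu}T^\mu$. By \eqref{eq:kummer},
$x_\mu\in p^sB_s=V^s$. By \eqref{eq:binom},
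\[
\sum_{\mu\leq\lambda}\tb{\lambda}{\mu}[-T]^{\lambda-\mu}[T+\xi]^\mu=\xi^\lambda .
\]
The coefficient of $\xi^\nu$ in this identity is the desired formula for
$P=\wdd_\nu$. The general case follows by summing over $\nu$; the two sums
may be interchanged because
$a_\nu\wdd_\nu(x_\mu)\in a_\nu p^{\max(u(\nu),u(\mu))}B$. If $P$ is
filtered with image in $V^r$, then $P(x_\mu)\in V^{\max(r,s)}$. This group
is stable under $[-T]^{\lambda-\mu}\in B_s$, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor:diff}
1) $\Diff^r(S)$ is the set of operators in $\Diff(S)$ with image in $V^r$,
and it is closed under uniform limits.

2) $\Diff^r([0,c]^n)\cdot\Diff^s(S)\subset\Diff^{\max(r,s)}([0,c]^n+S)$.

3) $V^r+\cE^r\subset\Diff^r([0,p^m]^n)$.
\end{cor}

\begin{proof}
The lemma gives the first half of 1). It also shows that the coefficients
of a uniformly Cauchy sequence are Cauchy, which gives the second half. So
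in 2) it suffices to multiply single terms. By \eqref{eq:leibniz},
\[
a\wdd_\lambda\cdot b\wdd_\mu=
\sum_{\beta\leq\lambda}a\,\wdd_{\lambda-\beta}(b)\tb{\beta+\mu}{\mu}\wdd_{\beta+\mu}.
\]
The left side is filtered with image in $V^{\max(r,s)}$, so the lemma
applies. Likewise, for 3) it suffices to consider $a\{D\}_\nu$. This is
filtered, and by \eqref{eq:subst} it is a series over $B$ in the
$\wdd_\lambda$ with $|\lambda|\leq\nu$.
\end{proof}

We need a partial converse to 3), because a series which converges
uniformly does not a priori converge for the ideals $I^{(r)}$.

\begin{lem}\label{lem:small}
If $S=\{\lambda:0<|\lambda|\leq2^{-n-1}\}$, then $\Diff^r(S)\subset\cE^r$.
\end{lem}

\begin{proof}
Let $D$ be a Hasse--Schmidt derivation in $d$ variables. We first show that
$\{D\}_\lambda\in\cE$ when $0<|\lambda|\leq2^{1-d}$. Fix $s\geq u(\lambda)$,
let $G$ be the quotient of $\Hom(W(A),W_{s+1}(A))$ by the image of $\cE$,
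and put
\[
f=\sum_{J\neq0}\{D\}_{J/p^s}\,x^J\in G[[x_1,\dots,x_d]].
\]
Substituting $z\in(t\mathbb Z[t])^d$ for the variables of $D$ gives a
derivation $D^z$ in one variable. The same substitution in a lift of $D$
gives a lift of $D^z$. So Lemma \ref{lem:HS}, 2) shows that
$f(z)=\sum_{j>0}\{D^z\}_{j/p^s}t^j$, and this series has order $>p^s$ in
$G[[t]]$. By Claim \ref{claim:arc} below, $f$ has order $>2^{1-d}p^s$. Thus
$\{D\}_\lambda$ agrees with an element of $\cE$ modulo $V^{s+1}$. As $s$ is
arbitrary, $\{D\}_\lambda\in\cE$.

Now let $\lambda\in S$ and $u=u(\lambda)\geq1$, and choose $i$ with
$u(\lambda_i)=u$. For $c\in A$, consider the derivation in $n+1$ variables
with $T_i\mapsto T_i+\xi_i(1+ct)$ and $T_j\mapsto T_j+\xi_j$ for $j\neq i$.
Let $l\geq0$ and $\sigma=p^{-u-l}\leq\lambda_i$. By \eqref{eq:subst}, the
component of this derivation at $\xi^\lambda t^\sigma$ is
$\tb{\lambda_i}{\sigma}[c]^\sigma\wdd_\lambda$. It lies in $\cE$ because
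$|\lambda|+\sigma\leq2^{-n}$, and $\val\tb{\lambda_i}{\sigma}=l$ by
Kummer's theorem. Every $a\in B_u$ is a sum $\sum_lp^l[c_l]^{p^{-u-l}}$
with $c_l\in A$. Hence $a\wdd_\lambda\in\cE$, and the lemma follows by
taking uniform limits.
\end{proof}

The following elementary fact was used above.

\begin{claim}\label{claim:arc}
Let $G$ be an abelian group and let $f\in G[[x_1,\dots,x_d]]$ have order
$e<\infty$. Then $f(z)$ has order $\leq2^{d-1}e$ for some
$z\in(t\mathbb Z[t])^d$.
\end{claim}

\begin{proof}
First let $f\in G[[t,x]]$. By induction on $e$ we find $z\in t\mathbb Z[t]$
such that $f(t,z)$ has order $\leq2e$; the case $e=0$ is trivial. Write
$f(t,tx)=t^eg(t,x)$ with $g\in G[x][[t]]$. Then $g(0,x)$ is a nonzero
polynomial of degree $\leq e$. If it equals $x^ah(x)$, its order at $x=1$
is that of $h$, and so is at most $e-a$. Hence for some $c\in\{0,1\}$ the
series $g(t,c+x)$ has order $\leq e/2$. By induction, $g(t,c+z')$ has order
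$\leq e$ for some $z'\in t\mathbb Z[t]$. Take $z=t(c+z')$.

In general, choose a monomial of degree $e$ which occurs in $f$, and apply
this to the coefficient in $G[[x_1,x_2]]$ of the corresponding monomial in
$x_3,\dots,x_d$. This eliminates $x_2$ and at most doubles the order. Now
repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Given $h\in\mathbb Z$, every $\lambda$ is uniquely a sum $\beta+\gamma$
with $\beta\in[0,p^h)^n$ and $\gamma\in p^h\mathbb N^n$. This addition has
no carries, so
\begin{equation}\label{eq:nocarry}
\wdd_\lambda\in\mathbb Z_p^\times\cdot\wdd_\beta\prod_i\{\partial_i\}_{\gamma_i}.
\end{equation}
We use this twice.

First take $h<0$ with $np^h\leq2^{-n-1}$, and sort the terms of
$P=\sum a_\lambda\wdd_\lambda\in\cK^r$ according to the finitely many
values of $\gamma$. Each $\{\partial_i\}_{\gamma_i}$ lies in $\cD_{W(A)}$.
If $\beta\neq0$, then $u(\beta)=u(\lambda)$. So by Lemma \ref{lem:small},
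the terms with a given $\gamma$ and $\beta\neq0$ add up to an element of
$\cE^r\prod_i\{\partial_i\}_{\gamma_i}$. For the term with $\beta=0$,
choose $i$ with $u(\gamma_i)=u(\gamma)$. Then
$a_\gamma\{\partial_i\}_{\gamma_i}$ lies in $\cE^r$ or in $V^r$. This
proves that $\cK^r\subset I^{(r)}$. Hence
$H^r:=\sum_L\cK^r\Delta^L\subset I^{(r)}$.

Next take $h=m$. Now $u(\beta)=u(\lambda)$ always holds, and
\eqref{eq:nocarry} gives
\[
\Diff^r([0,2p^m)^n)=\sum_{L\in\{0,1\}^n}\cK^r\Delta^L .
\]
By Corollary \ref{cor:diff} it follows that
$(V^r+\cE^r)H^s\subset H^{\max(r,s)}$. So each $H^s$ is a left ideal of
$\cD_{W(A)}$. As $1\in H^0$, we get $H^0=\cD_{W(A)}$, and then
$I^{(r)}\subset H^r$.

Finally, suppose that $\sum_LP_L\Delta^L$ acts as zero, where
$P_L\in\cK^0$ tends uniformly to zero. By \eqref{eq:leibniz} and
\eqref{eq:kummer}, $\wdd_\beta\Delta^L$ is a nonzero $\mathbb Z_p$-multiple
of $\wdd_{\beta+p^mL}$, and the indices $\beta+p^mL$ with
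$\beta\in[0,p^m)^n$ are distinct. So Lemma \ref{lem:inv} shows that every
$P_L$ vanishes. Thus the sum defining $H^r$ is direct. It follows that
$\hD_{W(A)}$ consists of the series $\sum P_L\Delta^L$ with $P_L\to0$, and
that it acts faithfully.
\end{proof}

\section{Accessibility}\label{sec:acc}

In this section we prove the results stated in the introduction. Since
$p^r\in V^r$, the elements of $\Phi^*\hD_{\cA}$ are the formal sums
$\sum\alpha_J\otimes\partial^{\langle J\rangle}$ with $\alpha_J\to0$ in
$W(A)$. Let $M=M_\Phi$ be the image of $\Phi^*\hD_{\cA}$ in
$\Hom_{W(k)}(\cA,W(A))$. It is a right $\hD_{\cA}$-submodule. Let
$\overline M=\overline M_\Phi$ be its closure for uniform convergence.

\begin{lem}\label{lem:embed}
The elements of $\overline M$ are the sums
$\sum\alpha_J\Phi\partial^{\langle J\rangle}$ with arbitrary
$\alpha_J\in W(A)$, and the $\alpha_J$ are unique. In particular, the maps
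$\Phi^*\hD_{\cA}\to M$ and $M/p\to\overline M/p$ are injective.
\end{lem}

\begin{proof}
These sums converge uniformly, as $q_J!\to0$. Such a sum has image in $V^r$
if and only if $q_J!\,\alpha_J\in V^r$ for all $J$. Indeed, if $J$ is
minimal among the indices where this fails, then the value at $T^J$ is not
in $V^r$. So the coefficients are unique, and uniform convergence of such
sums is coefficientwise convergence. They therefore form a complete group,
in which $M$ is dense. Finally, $M\cap p\overline M=pM$ because
$p\alpha_J\to0$ implies $\alpha_J\to0$.
\end{proof}

Let $M^r\subset M$ be the right submodule defined by $\alpha_J\in V^r$ for
all $J$. Then $M$ is complete for this filtration.

\begin{prop}\label{prop:bimodule}
The left action of $\hD_{W(A)}$ preserves $M$, and $M=\hD_{W(A)}\Phi$.
\end{prop}

\begin{proof}
Put $\eta_i=[T_i+\xi_i]-[T_i]$. Taylor's formula for the two maps
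$\tau\Phi$ and $\Phi$ reads
\begin{equation}\label{eq:tauPhi}
\sum_\lambda\xi^\lambda\,\wdd_\lambda\Phi
=\sum_J\frac{\eta^J}{q_J!}\,\Phi\partial^{\langle J\rangle}.
\end{equation}
We have $\eta_i=\xi_i+V(z_i)$, where $z_i\in W(A[\xi])$ has no constant
term. Hence
\[
\frac{\eta^J}{q_J!}=\sum_{K+L=J}\frac{J!}{q_J!\,K!}\;\xi^K\,\frac{V(z)^L}{L!}.
\]
Take the coefficient of $\xi^\lambda$, where $\lambda\in[0,p^m]^n$. Only
the finitely many $K\leq\lambda$ contribute. For these, $J!/(q_J!K!)$ lies
in $\mathbb Z_p$, because for $a\leq\min(j,p^m)$ we have
\[
\val(j!/q_j!)=\sum_{i=1}^m\lfloor j/p^i\rfloor
\geq\sum_{i=1}^m\lfloor a/p^i\rfloor=\val(a!).
\]
By \eqref{eq:pd}, $V(z)^L/L!$ lies in $V(W(A[\xi]))$ for $L\neq0$. It tends
to zero as $|L|\to\infty$, since the $z_i$ are topologically nilpotent. So
Lemma \ref{lem:HS}, 1) gives
\begin{equation}\label{eq:key}
\wdd_\lambda\Phi\in M^{u(\lambda)},\qquad
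\{\partial_i\}_j\Phi\equiv\Phi\partial_i^{[j]}\bmod M^1
\quad(j=1,\dots,p^m),
\end{equation}
where the congruence comes from the term $L=0$.

By \eqref{eq:key} and \eqref{eq:coef}, $\Diff^r([0,p^m]^n)\Phi\subset M^r$.
If $P\in V^r+\cE^r$ and $\alpha\in V^s$, Corollary \ref{cor:diff} therefore
gives $P\alpha\Phi\in M^{\max(r,s)}$. Applying this to each term of
$\sum\alpha_J\Phi\partial^{\langle J\rangle}$, we get
$PM^s\subset M^{\max(r,s)}$. So $\cD_{W(A)}$ preserves each $M^s$, and
$I^{(r)}M\subset M^r$. Thus $\hD_{W(A)}$ preserves $M$.

Now consider the set of $Q\in\hD_{\cA}$ such that
$\Phi Q\in\cD_{W(A)}\Phi+M^1$. It is a subring, as $M^1$ is stable on both
sides. It contains $\cA$ and $p\hD_{\cA}$, and by \eqref{eq:key} it
contains the $\partial_i^{[j]}$ with $j\leq p^m$. So it is all of
$\hD_{\cA}$, and $M=\cD_{W(A)}\Phi+M^1$. Since $M^r=V^r\cdot M+M^{r+1}$ and
$V^r\cdot M^1\subset M^{r+1}$, we obtain $M^r=I^{(r)}\Phi+M^{r+1}$.
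Successive approximation gives $M=\hD_{W(A)}\Phi$.
\end{proof}

This proves part 1) of Theorem \ref{thm:main}. By continuity,
$\overline M$ is also a subbimodule of $\Hom_{W(k)}(\cA,W(A))$. We can now
vary $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Write $\delta_i=\Psi(T_i)-\Phi(T_i)=V(y_i)$. By \eqref{eq:taylor} and
\eqref{eq:pd},
\[
\Psi=\sum_J\frac{\delta^J}{q_J!}\,\Phi\partial^{\langle J\rangle},\qquad
\frac{\delta_i^j}{q_j!}=\frac{p^{j-1}}{q_j!}V(y_i^j),\qquad
\val(q_j!)\leq\frac{j-1}{p^m(p-1)}\quad(j\geq1).
\]
So $\Psi\in\overline M_\Phi$. Hence
$\overline M_\Psi\subset\overline M_\Phi$, and by symmetry the two are
equal. If $(p,m)\neq(2,0)$, then $\val(q_j!)\leq(j-1)/2$, so the
coefficients tend to zero and $\Psi\in M_\Phi$. In this case
$M_\Psi=M_\Phi$, which proves 2).

For 1), we claim that in all cases
\begin{equation}\label{eq:modp}
\Psi\equiv\Phi+\sum_i\delta_i\,\Phi\partial_i\mod p\overline M .
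\end{equation}
A product of two elements of $V^1$ lies in $pW(A)$, so it suffices to show
that $\delta_i^j/q_j!\in pW(A)$ for $j\geq2$. The scalar $p^{j-1}/q_j!$ is
divisible by $p$ unless $(p,m)=(2,0)$ and $j$ is even; for odd $j$, use
$\val_2(j!)=\val_2((j-1)!)$. In the remaining case,
$V(y_i^j)\equiv VF(y_i^{j/2})=2y_i^{j/2}$ modulo $2W(A)$. This proves
\eqref{eq:modp}. It shows that $M_\Psi/p\subset M_\Phi/p$ inside
$\overline M/p$, and by symmetry these subbimodules are equal.

In both parts the isomorphism is an equality of subbimodules of one fixed
bimodule, so the cocycle condition holds.
\end{proof}

We turn to the projector. For $\mu\in[0,1)^n$ put
$N_\mu=T^\mu\Phi(\cA)\subset B$. As $A$ is \'etale over $k[T]$, the $T^\mu$
with $u(\mu)\leq r$ form an $A$-basis of $A^{1/p^r}$. Therefore $B$ is the
$p$-adically completed direct sum of the $N_\mu$, and
\begin{equation}\label{eq:decomp}
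V^r=\prod_{\mu\in[0,1)^n}p^{\max(r,u(\mu))}N_\mu\qquad(r\geq0).
\end{equation}
Indeed, the right side lies in $V^r$ by \eqref{eq:V}, and it maps onto
$V^r/V^{r+1}\cong A^{1/p^r}$. As this holds for all $r$, equality follows
by completeness.

\begin{prop}\label{prop:pi}
Let $U=\sum_{\lambda\in[0,1)^n}[-T]^\lambda\wdd_\lambda$. The sequence
$U^{p^N}$ converges in $\hD_{W(A)}$ to an idempotent $\pi$, which acts on
$W(A)$ as the projection onto the factor $N_0=\Phi(\cA)$ of
\eqref{eq:decomp}.
\end{prop}

\begin{proof}
Let $f\in\cA$ and $\mu\in[0,1)^n$. By \eqref{eq:tauPhi},
\[
\tau(T^\mu\Phi(f))=\sum_J[T+\xi]^\mu\eta^J\,\Phi(\partial^{[J]}f).
\]
By \eqref{eq:binom}, the coefficient of $\xi^\lambda$ in
$[T+\xi]^\mu\eta^J$ is a $\mathbb Z_p$-multiple of $T^{\mu+J-\lambda}$, and
is zero unless $\lambda\leq\mu+J$. As $[-T]^\lambda=\pm T^\lambda$, it
follows that $U$ preserves $N_\mu$. Next, for $0\neq\beta\in[0,1)^n$ we
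have $\wdd_\beta(\Phi(f))\in V^1\subset pB$. So \eqref{eq:leibniz} and
\eqref{eq:binom} give
\[
U(T^\mu\Phi(f))\equiv U(T^\mu)\Phi(f)=[T-T]^\mu\,\Phi(f)\mod pB .
\]
Thus $U$ is the identity on $N_0/p$, and zero on $N_\mu/p$ for $\mu\neq0$.

Consequently $Q=(U^2-U)/p$ preserves every $N_\mu$, and so it is filtered
by \eqref{eq:decomp}. By Corollary \ref{cor:diff},
$pQ\in\Diff([0,2)^n)$. Lemma \ref{lem:inv} now shows that
$Q\in\Diff([0,2)^n)$. By Theorem \ref{thm:basis}, both $U$ and $Q$ lie in
$\cD_{W(A)}$. In the commutative ring $\mathbb Z[U,Q]$ we have
$U^p\equiv U$ modulo $p$, and hence $U^{p^{N+1}}\equiv U^{p^N}$ modulo
$p^{N+1}$. Since $p^N\in I^{(N)}$, the sequence converges. Its limit acts
as $1$ on $N_0$ and as $0$ on the other $N_\mu$. It is idempotent because
the action is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 2) and 3)]
By \eqref{eq:decomp}, the $\cA$-module $W_r(A)$ is the direct sum, over the
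$\mu$ with $u(\mu)<r$, of copies of $\cA/p^{r-u(\mu)}$ generated by
$p^{u(\mu)}T^\mu$. Tensoring with $\hD_{\cA}$ and passing to the limit
gives
\begin{equation}\label{eq:prod}
M=\prod_{\mu\in[0,1)^n}p^{u(\mu)}T^\mu\,\Phi\hD_{\cA}.
\end{equation}
So $M$ is a product of free right modules of rank one over a noetherian
ring, and is flat. It has a nonzero free summand, so it is faithfully flat.

The map $\hD_{W(A)}\pi\to M$ is onto by Proposition \ref{prop:bimodule},
since $\pi\Phi=\Phi$. If $P\pi\Phi=0$, then $P$ kills
$\Phi(\cA)=\pi(W(A))$. So $P\pi$ acts as zero on $W(A)$, and $P\pi=0$ by
Theorem \ref{thm:basis}.
\end{proof}

\subsection{Accessible modules}

It remains to globalize. By \eqref{eq:prod} we have
\begin{equation}\label{eq:corner}
\pi M=\Phi\hD_{\cA},\qquad\text{and so}\qquad
\pi\hD_{W(A)}\pi\cong\hD_{\cA}.
\end{equation}
By Theorem \ref{thm:basis} and Lemma \ref{lem:embed}, the left
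$W_r(A)$-modules $\cD_{W(A)}/I^{(r)}$ and $M/M^r$ are direct sums of
modules $V^u/V^r$, compatibly with localization. So on a chart,
$\hD_{W(A)}$ and $M$ are the sections of sheaves $\hD_{W(X)}$ and
$\cM=\hD_{W(X)}\pi$ which are limits of surjective systems of quasicoherent
sheaves on the $W_r(X)$. In particular, taking sections over affine opens
commutes with reduction modulo $p$. The sheaf $\cM$ is flat over
Berthelot's sheaf, as flatness passes to stalks.

\begin{proof}[Proof of Corollary \ref{cor:global}]
Any two lifts of $A$ are isomorphic. Once we choose an isomorphism, Theorem
\ref{thm:indep} identifies the corresponding bimodules modulo $p$. The
choice does not matter. Indeed, if $\sigma$ is an automorphism of $\cA$
lifting the identity, then \eqref{eq:modp} gives $\Phi\sigma\equiv\Phi$
modulo $p\overline M$, and hence $x\sigma\equiv x$ for all
$x\in M=\hD_{W(A)}\Phi$. So the sheaves $\cM/p$ glue to $\cB_X$.

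The functor $\cB_X\otimes-$ is exact by flatness. Its right adjoint
$\mathcal Hom(\cB_X,-)$ is given on a chart by $\cN\mapsto\pi\cN$, and so
is exact as well. The unit is an isomorphism by \eqref{eq:corner}. Both
functors pass to the derived categories, and 1) follows. The essential
image consists of the objects whose counit is an isomorphism, which is a
local condition.

On a chart, $\cM\widehat\otimes^L-$ and $R\mathcal Hom(\cM,-)=\pi(-)$ are
adjoint functors between categories of cohomologically complete complexes.
Modulo $p$ they become the pair just considered. Since reduction is
conservative, the unit is an isomorphism, and the counit is an isomorphism
exactly on the accessible complexes. This is the local description in 2).
In the situation of 3) the sheaves $\cM$ glue, by Theorem
\ref{thm:indep}, 2), and the same argument applies on all of $X$.

Finally we construct the right adjoint in 2). On a chart, consider the
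bimodule
\[
\mathcal J=\cM\otimes_{\mathcal End(\cM)}\mathcal Hom(\cM,\hD_{W(X)})
=\cM\otimes_{\pi\hD_{W(X)}\pi}\pi\hD_{W(X)},
\]
with its evaluation map to $\hD_{W(X)}$. An isomorphism of left modules
$\cM\to\cM'$ induces an isomorphism $\mathcal J\to\mathcal J'$, and
automorphisms of $\cM$ induce the identity. Such isomorphisms exist on each
affine open in the overlap of two charts. Indeed, $M/p\cong M'/p$ lifts to
a map $M\to M'$ because $M$ is projective, and the lift is bijective
because both modules are $p$-adically complete and $p$-torsion-free. So the
maps $\mathcal J\to\hD_{W(X)}$ glue.

For $\cN\in D_{\mathrm{cc}}(\hD_{W(X)})$, the map
$\mathcal J\widehat\otimes^L\cN\to\cN$ restricts on each chart to the
counit above. So its source is accessible, and its cone $\mathcal C$
satisfies $\pi\mathcal C=0$ on each chart. If $\cN'$ is accessible, then by
adjunction $R\mathcal Hom(\cN',\mathcal C)$ vanishes on each chart, and
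hence on $X$. Therefore $\mathcal J\widehat\otimes^L-$ is right adjoint to
the inclusion of the accessible complexes.
\end{proof}

\end{document}
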